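\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\MD}{\mathcal D}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\conv}{\mathrm{Conv}}

\title{Mutation Classes of Toric Matching Field Polytopes for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clarke, Higashitani and Mohammadi joined the Gelfand--Tsetlin and Feigin--Fourier--Littelmann--Vinberg polytopes of $\Gr(k,n)$ by combinatorial mutations through matching field polytopes. We study how far this connectivity extends. We construct a family of matching fields, all of which give toric degenerations, and determine exactly which of their polytopes can be joined to these two. It follows that the polytopes of toric matching fields are not all mutation equivalent as soon as $\min(k,n-k)\ge3$ and $\max(k,n-k)\ge6$. The number of mutation classes grows at least linearly in $n$ for every $k\ge3$, and is at least $2^{\varepsilon n/\log n}$ for $k=\lfloor n/2\rfloor$ and large $n$.
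\end{abstract}

\tableofcontents

\section{Introduction}

A matching field selects one term from each maximal minor of a generic $k\times n$ matrix \cite{SZ}. The exponent vectors of these terms are the vertices of the matching field polytope. We call a matching field \emph{toric} if the selected terms are initial terms and generate the initial algebra of the Pl\"ucker algebra. Such a matching field gives a toric degeneration of the Grassmannian $\Gr(k,n)$ \cite{MS}. The basic example is the diagonal matching field, whose polytope is the Gelfand--Tsetlin (GT) polytope.

\smallskip

Combinatorial mutations \cite{ACGK} are the main tool for comparing these polytopes. The main theorem of Clarke, Higashitani and Mohammadi \cite{CHM2} joins the GT-polytope to the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope by mutations that pass only through matching field polytopes. Other matching field polytopes are joined to the GT-polytope in \cite{CHM1,CMZ,Kow}. The marked chain-order polytopes interpolating between GT and FFLV are mutation equivalent by \cite{FH}, and come from toric matching fields by \cite{Mak}. Further toric matching fields, in which one row is out of diagonal position, are studied in \cite{HK}.

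\smallskip

These results suggest asking whether the polytopes of \emph{all} toric matching fields for $\Gr(k,n)$ lie in one mutation class and, if not, how many classes there are. The closest earlier result is due to Bruns and Conca \cite[Section~3]{BC}. By a computer search they found a monomial order for $\Gr(3,9)$ such that the maximal minors are a SAGBI basis but the initial algebra is not normal. Its polytope cannot have the Ehrhart polynomial of the GT-polytope, so $\Gr(3,9)$ has at least two classes.

We treat general $k$ and $n$, without computer calculations. For $k\ge3$ and $n-k\ge6$ we define matching fields $\Lambda_{A,B}$, where the sets $A$ and $B$ record transpositions made in two blocks of columns. Our first result extends the theorem of \cite{CHM2} to this family as far as is possible.

\begin{theoremIntro}[Theorem~\ref{thm:dichotomy}]
Every $\Lambda_{A,B}$ is toric. If $A$ or $B$ is empty, then its polytope is joined to the GT and FFLV-polytopes by mutations through matching field polytopes. Otherwise it is not mutation equivalent to them.
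\end{theoremIntro}

Our second result shows that the class of the GT and FFLV-polytopes is one among many.

\begin{theoremIntro}[Theorem~\ref{thm:count}]
There is an absolute constant $\varepsilon>0$ with the following property. If $\min(k,n-k)\ge3$ and $\max(k,n-k)\ge6$, then the number of mutation classes of polytopes of toric matching fields for $\Gr(k,n)$ is at least
\[
\max\left\{\ \left\lfloor \tfrac12\max(k,n-k)\right\rfloor-1,\ \ \binom nk^{\varepsilon/\log n}\ \right\}.
\]
\end{theoremIntro}

Among the Grassmannians with $\min(k,n-k)\ge 3$, this omits only the nine with $3\le k,n-k\le5$. We separate the classes by counting lattice points. We do not know whether two toric matching field polytopes with the same Ehrhart polynomial must be mutation equivalent.

\smallskip

The two blocks of columns interact through a single inequality $\theta+\theta'\le\lambda$. Transpositions in a block can make its minimal parameter, $\theta$ or $\theta'$, fractional. The Hilbert function rounds the two parameters up separately, while the Ehrhart polynomial depends on their sum. The same rounding governs integral closures of powers of sums of ideals \cite{BH}. Our comparison of two polytopes along parallel lines follows the wall-crossing picture of Escobar and Harada, and of Ilten's appendix to their paper \cite{EH}. Note that the normality of all matching field polytopes, asserted in \cite{CMZ} and quoted in \cite{CHM2}, fails by \cite{BC}. We do not use it, and prove toricity directly.

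\medskip

\noindent{\bf Outline.} Section~\ref{sec:prelim} recalls mutations and matching fields. In Section~\ref{sec:split}, we begin with an example for $\Gr(3,9)$, define the matching fields $\Lambda_{A,B}$, and describe the effect of one transposition in Proposition~\ref{prop:line}. In Section~\ref{sec:classes}, we prove the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial mutations}

Let $w$ be a primitive lattice vector and $F\subseteq w^\perp$ a lattice polytope. The associated \emph{tropical map} is
\[
\varphi_{w,F}(x)=x-\min\{\langle x,f\rangle : f\in F\}\,w .
\]
If $P$ and $\varphi_{w,F}(P)$ are lattice polytopes, then the latter is a \emph{mutation} of $P$. Two polytopes are \emph{mutation equivalent} if they are related by a sequence of mutations and unimodular equivalences. A tropical map permutes the lattice and commutes with positive dilations. Hence the number of lattice points in the $d$-th dilate is constant on a mutation class.

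The following criterion is the one used in \cite{CHM1,CHM2}.

\begin{lemma}\label{lem:exchange}
Let $V$ be a finite set of lattice points, and let $f$ be an integer linear form with $f(w)=0$ and $f(V)\subseteq\{-1,0,1\}$. Put $\varphi=\varphi_{w,\conv\{0,f\}}$ and $V'=\varphi(V)$. Suppose that, in each of $V$ and $V'$, the sum of an element with $f=-1$ and an element with $f=1$ is a sum of two elements with $f=0$. Then $\varphi$ maps $\conv(V)$ onto $\conv(V')$, and the sums of $d$ elements of $V$ onto the sums of $d$ elements of $V'$.
\end{lemma}

\begin{proof}
Any such convex combination or sum can be rewritten so that $f$ is nonnegative on all its terms or nonpositive on all its terms. The map $\varphi$ is linear on each of these two half-spaces. This gives one inclusion, and the same argument for $\varphi^{-1}$ gives the other.
\end{proof}

\subsection{Matching fields and toric degenerations}

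We number rows by $0,\dots,k-1$ and columns by $0,\dots,n-1$, and write $e_{r,a}$ for the matrix units. A \emph{matching field} $\Lambda$ for $\Gr(k,n)$ arranges each $k$-set of columns into a \emph{tuple} $(t_0,\dots,t_{k-1})$. We identify this tuple with $\sum_r e_{r,t_r}$. The polytope $P_\Lambda$ is the convex hull of the tuples. The matching field is \emph{coherent} if there is a weight matrix $M$ such that each tuple is the unique ordering of its entries that minimises $\sum_r M_{r,t_r}$. The \emph{diagonal} matching field $\MD$ has increasing tuples.

Let $H_\Lambda(d)$ be the number of matrices that are sums of $d$ tuples, and let $E_\Lambda(d)$ be the number of lattice points of $dP_\Lambda$. A coherent matching field is toric if and only if $H_\Lambda$ is the Hilbert function of $\Gr(k,n)$, which is $H_\MD$; see \cite[Section~2]{BC}. We will use the following result.

\begin{theorem}[\cite{CHM2}]\label{thm:CHM}
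The GT and FFLV-polytopes of $\Gr(k,n)$ are unimodularly equivalent to $P_\MD$ and to another matching field polytope, respectively. These two are joined by mutations through matching field polytopes.
\end{theorem}

\section{Split matching fields}\label{sec:split}

We write tuples as $(z;\pi)=(z;\pi_1,\dots,\pi_{k-1})$, where $z$ is the entry in row $0$. In this section $\pi$ is always increasing.

\subsection{The Grassmannian $\Gr(3,9)$}

\begin{example}\label{ex:39}
Let $I=\{i_1<i_2<i_3\}\subseteq\{0,\dots,8\}$. If $0\in I$, put $z=0$. Otherwise, if $i_2\le4$, let $z$ be whichever of $i_1,i_2$ comes first in the list $1,3,2,4$. If $i_2\ge5$, let $z$ be whichever of $i_2,i_3$ comes first in the list $8,6,7,5$. We will see that this matching field is toric. The matrix
\[
x=\begin{bmatrix}
1&1&0&2&0&0&2&0&1\\
0&1&1&1&2&1&1&0&0\\
0&0&0&1&1&2&1&1&1
\end{bmatrix}
\]
lies in the seventh dilate of its polytope, because $2x$ is the sum of the tuples
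\[
123,\ 134,\ 324,\ 013,\ 345,\ 346,\ 348,\ 867,\ 856,\ 657,\ 068,\ 645,\ 635,\ 615 .
\]
Lemmas~\ref{lem:glue} and~\ref{lem:gadget} will show that $x$ is not a sum of seven tuples.
\end{example}

\subsection{Split matching fields for $\Gr(k,n)$}

Fix $1\le c\le k-2$ and $1\le N\le n-1$. Put
\[
L=\{1,\dots,N\},\quad R=\{N+1,\dots,n-1\},\quad c'=k-1-c,\quad N'=|R|.
\]

\begin{definition}\label{def:split}
Let $1\le p\le c<q\le k-1$, and let $\sigma$ and $\tau$ be total orders on $L$ and $R$. The \emph{split matching field} with these data assigns to $I=\{i_1<\dots<i_k\}$ the tuple $(z;\pi)$ in which $z$ is
\begin{itemize}
\item $0$, if $0\in I$;
\item the $\sigma$-smaller of $i_p,i_{p+1}$, if $0\notin I$ and $i_{c+1}\in L$;
\item the $\tau$-smaller of $i_q,i_{q+1}$, if $0\notin I$ and $i_{c+1}\in R$.
\end{itemize}
\end{definition}

The \emph{depth} of a tuple is the number of entries of $\pi$ in $L$. It is at least $c$ if $z\in L$, and at most $c$ if $z\in R$. The \emph{reflection} $a\mapsto n-a$ of the nonzero columns, together with $r\mapsto k-r$ on the nonzero rows, exchanges the roles of $(L,N,c,\sigma)$ and $(R,N',c',\tau)$.

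\begin{proposition}\label{prop:coherent}
Split matching fields are coherent.
\end{proposition}

\begin{proof}
Take $K$ large and $\epsilon>0$ small, and write $\sigma(a)$, $\tau(a)$ for positions in the orders. Put $M_{0,0}=-K^2$, put $M_{r,0}=0$ for $r\ge1$, and set
\[
M_{r,a}=\begin{cases}-ra&a\in L,\\-r(a+K)&a\in R\end{cases}\quad(r\ge1),\qquad
M_{0,a}=\begin{cases}-pa+\epsilon\sigma(a)&a\in L,\\-qa-(c+\frac12)K+\epsilon\tau(a)&a\in R.\end{cases}
\]
If $0\in I$, then the optimal ordering has $z=0$. For any choice of $z$, the best order of the other entries is the increasing one.

Let $0\notin I$. Choosing $z$ in $L$ rather than in $R$ changes the coefficient of $K$ by $c+\frac12-|I\cap L|$. So $z\in L$ exactly when $i_{c+1}\in L$. Within $L$, passing from $z=i_s$ to $z=i_{s+1}$ changes the weight by $(s-p)(i_{s+1}-i_s)+\epsilon(\sigma(i_{s+1})-\sigma(i_s))$. Hence the minimum is at the $\sigma$-smaller of $i_p,i_{p+1}$. The computation within $R$ is the same.
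\end{proof}

\begin{definition}\label{def:AB}
Suppose that $N\ge c+3$ and $N'\ge c'+3$. Such $c$ and $N$ exist whenever $k\ge3$ and $n-k\ge6$. Let
\[
A\subseteq\{2,\dots,N-c-1\},\qquad B\subseteq\{2,\dots,N'-c'-1\}
\]
each contain no two consecutive integers. Let $\sigma_A$ be the natural order with $j$ and $j+1$ interchanged for every $j\in A$. We write $\Lambda_{A,B}$ for the split matching field with $p=1$, $q=k-1$, $\sigma=\sigma_A$, and $\tau$ the reflection of $\sigma_B$. Its polytope and counting functions are $P_{A,B}$, $H_{A,B}$ and $E_{A,B}$.
\end{definition}

Example~\ref{ex:39} is the case $c=1$, $N=4$, $A=B=\{2\}$.

\subsection{Intermediate matching field polytopes}

We first join $\Lambda_{\emptyset,\emptyset}$ to $\MD$. Call $\sigma$ \emph{nested} if each of its final segments is an interval of integers. The increasing and decreasing orders are nested.

\begin{lemma}\label{lem:nested}
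Two split matching fields that differ only in the choice of a nested order $\sigma$ have the same function $H$. Their polytopes are joined by mutations through polytopes of split matching fields.
\end{lemma}

\begin{proof}
A nested order repeatedly removes the least or the greatest remaining element of $L$, so it is a word of length $N-1$ in two letters. Any two words are connected by changing the last letter and by interchanging adjacent distinct letters. So we may assume that the two orders differ by interchanging consecutive elements $j<j'$, and that the final segment starting with these two is $[j,j']$. Put
\[
w=e_{0,j'}+e_{p,j}-e_{0,j}-e_{p,j'},\qquad f(x)=\sum_{j<a<j'}x_{p,a}-\sum_{j\le a\le j'}x_{0,a}.
\]
In either matching field, $f=-1$ on the tuples with $\{z,\pi_p\}=\{j,j'\}$, and these are the tuples that change. We have $f=1$ if $z\notin[j,j']$ and $j<\pi_p<j'$, and $f=0$ otherwise.

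We check the hypothesis of Lemma~\ref{lem:exchange}. Let $(z;\pi)$ have $f=-1$, let $(z';\pi')$ have $f=1$, and put $b=\pi'_p$. We construct two tuples with the same sum whose entries in rows $0,p$ are $(z,b)$ and $(z',\pi_p)$. These have $f=0$. Call rows $1,\dots,p-1$ the \emph{head} of a tuple, and the rows after $p$ its \emph{tail}.

\smallskip
\noindent{\bf Case 1:} $z'\in L$. Both new pairs are in $\sigma$-order. The old pairs $\{j,j'\}$ and $\{z',b\}$ interleave, so their minima are the two smallest of the four numbers, and their maxima are the two largest. Hence the two heads can be assigned to the new pairs so that each head is less than its pair. Likewise each tail can be assigned so that it is greater than its pair. Both depths remain at least $c$.

\smallskip
\noindent{\bf Case 2:} $z'\notin L$ and $\pi_p=j$. Exchange rows $1,\dots,p$ of the two tuples.

\smallskip
\noindent{\bf Case 3:} $z'\notin L$ and $\pi_p=j'$. Replace $\pi_r$ by $\min(\pi_r,\pi'_r)$ and $\pi'_r$ by $\max(\pi_r,\pi'_r)$. Do this for all $r\ge p$ if $z'=0$, and for $p\le r\le c$ if $z'\in R$. In the latter case $\pi_c\in L$ and $\pi'_{c+1}\in R$, so the sequences stay increasing and the conditions on $z'$ still hold. In both cases the first tuple still has depth at least $c$.
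\end{proof}

\begin{corollary}\label{cor:base}
We have $H_{\emptyset,\emptyset}=H_\MD$, and $P_{\emptyset,\emptyset}$ is joined to $P_\MD$ by mutations through matching field polytopes.
\end{corollary}

\begin{proof}
The parameter $p$ with the decreasing order gives the same rule as $p+1$ with the increasing order. So Lemma~\ref{lem:nested} lets us change the rule $z=i_1$ on $L$ into $z=i_{c+1}$. By reflection, we can change the rule $z=i_k$ on $R$ into $z=i_{c+1}$. The resulting matching field does not depend on $N$. Regard it as split with $N=n-1$ and change the rule back to $z=i_1$. This gives $\MD$.
\end{proof}

\subsection{The effect of one transposition}

We now work with $\Lambda_{A,B}$. Let $\KK$ be $\ZZ$ or $\RR$. A \emph{combination} is a linear combination with nonnegative coefficients in $\KK$.

Restricting a tuple to the columns $L$ gives a \emph{piece}, of one of the following two kinds.
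\begin{itemize}
\item A \emph{bare} piece is an increasing sequence $(\pi_1,\dots,\pi_e)$ in $L$, with $0\le e\le k-1$.
\item A \emph{marked} piece is $(z;\pi_1,\dots,\pi_e)$ with distinct entries in $L$, where $\pi$ is increasing, $c\le e\le k-1$, and $z$ precedes $\pi_1$ in $\sigma_A$.
\end{itemize}
We call $e$ the depth, and call the piece \emph{deep} if $e>c$. For $\theta\in\KK$, let $\Gamma_A(\theta)\subseteq\KK^{k\times L}$ consist of the combinations of pieces in which the marked pieces of depth exactly $c$ have total coefficient at most $\theta$. Define right pieces and $\Gamma'_B(\theta')\subseteq\KK^{k\times R}$ by reflection.

Let $x$ be a $k\times n$ matrix with all row sums $d$, and let $x_L$ and $x_R$ be its restrictions. Let $\rho_r$ be the sum of row $r$ of $x_L$ for $1\le r<k$. Put $\rho_0=d$, $\rho_k=0$ and $\lambda_e=\rho_e-\rho_{e+1}$.

\begin{lemma}\label{lem:glue}
Let $x\in\KK_{\ge0}^{k\times n}$ have all row sums $d$, and let $x_{r,0}=0$ for $r\ge1$. Then $x$ is a combination of tuples of $\Lambda_{A,B}$ if and only if $x_L\in\Gamma_A(\theta)$ and $x_R\in\Gamma'_B(\theta')$ for some $\theta,\theta'\in\KK$ with $\theta+\theta'=\lambda_c$.
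\end{lemma}

\begin{proof}
The tuples of depth $c$ have total coefficient $\lambda_c$, and none is marked on both sides. This proves necessity.

Conversely, adjust the coefficient of the empty piece so that the total on each side is $d$. The left pieces of depth $e$ have total $\lambda_e$. So do the right pieces whose increasing part occupies rows $e+1,\dots,k-1$. Among these, only left pieces can be marked if $e>c$, and only right pieces if $e<c$. If $e=c$, then the marked pieces on both sides have total at most $\lambda_c$. So we can pair off the pieces without pairing two marked ones. Give each unmarked pair the entry $z=0$. The result is a combination of tuples that agrees with $x$ on $L\cup R$, and hence everywhere by the row sums.
\end{proof}

For $x\in\KK^{k\times L}$, put $X_r(a)=\sum_{b\le a}x_{r,b}$. We use the standard max-flow recursion
\begin{equation}\label{eq:G}
G_0=X_0,\qquad G_r(a)=\min_{0\le b\le a}\big(G_{r-1}(b-1)+X_r(a)-X_r(b)\big),
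\end{equation}
where all these functions vanish for $a\le0$.

\begin{lemma}\label{lem:ineq}
We have $x\in\Gamma_\emptyset(\theta)$ if and only if $x\ge0$ and
\[
X_{r+1}(a)\le X_r(a-1)\ \ (1\le r\le k-2,\ a\in L),\qquad G_c(N)\ge X_0(N),\qquad G_{c+1}(N)\ge X_0(N)-\theta .
\]
\end{lemma}

\begin{proof}
A nonnegative matrix is a combination of increasing sequences starting in its first row if and only if its prefix sums satisfy $Y_{r+1}(a)\le Y_r(a-1)$. Given a decomposition of $x$, induction on $r$ shows that the prefix sums of the marked part are at most $G_r$. This proves necessity.

Conversely, $G_r(a)=\min(G_r(a-1)+x_{r,a},\,G_{r-1}(a-1))$, so $G_r$ and $Z_r=X_r-G_r$ are nondecreasing. The $G_r$ are thus the prefix sums of a combination of increasing sequences starting in row $0$. All of these reach row $c$, and those that stop there have total at most $\theta$. For $r\ge1$,
\[
Z_{r+1}(a)=\max_{0\le b\le a}\big(X_{r+1}(b)-G_r(b-1)\big)\le Z_r(a-1),
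\]
so the remainder is a combination of bare pieces.
\end{proof}

Unwinding \eqref{eq:G} turns the last two conditions of Lemma~\ref{lem:ineq} into a finite list of inequalities
\begin{equation}\label{eq:cut}
G_1(a)+\kappa\ \ge\ X_0(N)-\eta\theta .
\end{equation}
Here $\kappa$ is a sum of entries in rows $\ge2$. We have $\eta=0$ for the condition on $G_c$ and $\eta=1$ for the condition on $G_{c+1}$. If $\eta=1$, then the same unwinding, stopped one step earlier, gives
\begin{equation}\label{eq:cut2}
G_{c+1}(N)\le G_2(a+1)+\kappa .
\end{equation}

For $i\in A$, put
\[
w_i=e_{0,i+1}+e_{1,i}-e_{0,i}-e_{1,i+1},\qquad s_i(x)=\min(x_{0,i},x_{1,i+1}).
\]
Adding $w_i$ decreases $s_i$ by $1$. So the $s_i$ are affine coordinates on each coset of the span of the $w_i$. From now on, if $A\ne\emptyset$, we write $j=\max A$ and $A^-=A\setminus\{j\}$.

\begin{proposition}\label{prop:line}
Let $\theta\in\KK$, and let $\ell=x+\KK w_j$ be a line in $\KK^{k\times L}$. Either $\ell$ misses both $\Gamma_{A^-}(\theta)$ and $\Gamma_A(\theta)$, or there are $\gamma\le U$ in $\KK$ such that
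\[
\ell\cap\Gamma_{A^-}(\theta)=\{\gamma\le s_j\le U\},\qquad \ell\cap\Gamma_A(\theta)=\{0\le s_j\le U-\gamma\}.
\]
Moreover, $\gamma$ is the maximum of a fixed finite list of integer linear forms in $(x,\theta)$. These forms vanish on $w_j$, and the coefficient of $\theta$ in each is $0$ or $-1$.
\end{proposition}

\begin{proof}
Let $\delta\in\KK^A$. Call $(x,\delta)$ \emph{feasible} if $x$ has a decomposition, as in the definition of $\Gamma_\emptyset(\theta)$, in which the pieces beginning with $(i;i+1)$ have total coefficient $\delta_i$ for every $i\in A$. Reversing these two entries adds $w_i$ to a piece. Therefore $\Gamma_A(\theta)$ consists of the points $x+\sum_{i\in A}\delta_iw_i$ with $(x,\delta)$ feasible. Likewise $\Gamma_{A^-}(\theta)$ consists of the points $x+\sum_{i\in A^-}\delta_iw_i$.

Let $x^\delta$ be obtained from $x$ by moving the amount $x_{0,i}-\delta_i$ from position $(0,i)$ to position $(0,i+1)$, for every $i\in A$.

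\medskip
\noindent{\bf Claim 1.} \emph{The pair $(x,\delta)$ is feasible if and only if $x\ge0$, $0\le\delta_i\le s_i(x)$ for all $i$, and $x^\delta\in\Gamma_\emptyset(\theta)$.}

\smallskip
For necessity, change $z=i$ to $z=i+1$ in all pieces with $\pi_1\ge i+2$.

For sufficiency, choose a decomposition of $x^\delta$ that maximises the total coefficient of the pieces beginning with $(i;i+1)$, $i\in A$. Suppose that it uses a piece $(i;\pi)$ with $i\in A$ and $\pi_1>i+1$. Since $\delta_i\le x_{1,i+1}$, it also uses a piece with $\pi'_1=i+1$ that is bare or has $z'<i$. If that piece is marked, exchange the two entries in row $0$. If it is bare, replace the two pieces by $(i;\min(\pi,\pi'))$ and $\max(\pi,\pi')$, taken entrywise with missing entries read as $\infty$. Neither operation decreases the depth of a marked piece, and either contradicts maximality. So all pieces with $z=i$ have $\pi_1=i+1$. Now change $z=i+1$ to $z=i$ in pieces of total coefficient $x_{0,i}-\delta_i$. This proves the claim.

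\medskip
\noindent{\bf Claim 2.} \emph{Over a fixed coset of the span of the $w_i$, the set of feasible pairs is empty or is given by}
\begin{equation}\label{eq:fibre}
\gamma_i\le\delta_i\le s_i\le U_i(\delta)\quad(i\in A),\qquad U_i(\delta)=\min\Big(\alpha_i,\ \min_{i'<i}(\beta_{i'i}+\delta_{i'})\Big),
\end{equation}
\emph{for constants $\gamma_i\ge 0$, $\alpha_i$ and $\beta_{i'i}$.}

\smallskip
Apply Lemma~\ref{lem:ineq} to $x^\delta$, and write $X_0^\delta$ for its prefix sums in row $0$. The inequalities \eqref{eq:cut} become
\begin{equation}\label{eq:wire}
X_0^\delta(b-1)+X_1(a)-X_1(b)+\kappa\ \ge\ X_0(N)-\eta\theta\qquad(0\le b\le a).
\end{equation}
Those with $a\le0$ are constant on the coset. For $a\notin A$, the sums $X_0^\delta(a)=X_0(a)$ and $X_1(a)$ are constant. For $i\in A$, we have $X_0^\delta(i)=X_0(i-1)+\delta_i$ and $X_1(i)=\text{const}-s_i$.

If $b\in A$ and $b=a$, then \eqref{eq:wire} is constant. If $b\in A$ and $b<a$, then it follows from the inequality for $b+1$, because $\delta_b\le x_{1,b+1}$. If $b\notin A$, then its left side is a constant, plus $\delta_{b-1}$ if $b-1\in A$, minus $s_a$ if $a\in A$. Note that $b-1<a$. The only other nonconstant conditions are $0\le\delta_i\le s_i$ and
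\begin{equation}\label{eq:simple}
x_{0,i+1}\ge0,\qquad x_{1,i}\ge0,\qquad X_1(i)\ge X_2(i+1),
\end{equation}
and the last three bound $s_i$ from above. This proves the claim.

\medskip
Along $\ell$, the coordinates $s_i$ with $i<j$ take fixed values $b_i$. For a feasible pair that gives a point of $\ell$, we have $s_i(x)=b_i+\delta_i$. The conditions \eqref{eq:fibre} for $i<j$ are then $b_i\ge0$ and $\gamma_i\le\delta_i\le U_i(\delta)-b_i$. Each $U_i$ is a nondecreasing function of the earlier $\delta_{i'}$. So, if these conditions have a solution, then they have a largest one, defined recursively by $\delta_i^*=U_i(\delta^*)-b_i$.

Put $\gamma=\gamma_j$ and $U=U_j(\delta^*)$. It remains to solve $\gamma\le\delta_j\le s_j(x)\le U$. The corresponding point of $\Gamma_{A^-}(\theta)$ has coordinate $s_j(x)$, and that of $\Gamma_A(\theta)$ has coordinate $s_j(x)-\delta_j$. This gives the two intervals. Finally, $\gamma_j$ is the maximum of $0$ and of the bounds on $\delta_j$ given by \eqref{eq:wire} with $b=j+1$. These bounds are linear forms of the stated kind.
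\end{proof}

\section{Mutation classes of matching field polytopes}\label{sec:classes}

\subsection{Mutation equivalence with the GT and FFLV-polytopes}

\begin{theorem}\label{thm:dichotomy}
Every matching field $\Lambda_{A,B}$ is toric, and the following are equivalent.
\begin{enumerate}
\item[(i)] $A=\emptyset$ or $B=\emptyset$.
\item[(ii)] $P_{A,B}$ is joined to the GT and FFLV-polytopes by mutations through matching field polytopes.
\item[(iii)] $P_{A,B}$ is mutation equivalent to the GT-polytope.
\item[(iv)] $E_{A,B}(7)=E_\MD(7)$.
\end{enumerate}
\end{theorem}

We first construct integer matrices whose minimal real parameter $\theta$ is fractional. Let $D_1$ and $D_2$ be increasing sequences in $L$ for rows $2,\dots,c+1$, starting with $j+1$ and $j+2$ respectively. Let $S_1$ be one for rows $2,\dots,c$, and let $S_2$ be one for rows $2,\dots,e$, where $e\le c$. We require the entries of $S_1$ and $S_2$ to be at least $j+3$. For $\nu\in\{0,1\}$, define
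\begin{equation}\label{eq:gadget}
\begin{aligned}
x={}&\tfrac12\big[(j-1;j,D_1)+(j-1;j+1,D_2)+(j+1;j,D_2)+(j-1,D_1)\big]\\
&+\tfrac12\big[(j+2,S_1)+(j-1,S_2)+(j+1,S_2)\big]+\big(\nu+\tfrac12\big)(j+1;j+2,S_1)+y .
\end{aligned}
\end{equation}
Here $y$ is a sum of bare pieces of depth less than $c$, with $\pi_1\in\{1,j+2\}$ and $\pi_2\notin\{j+1,j+2\}$ whenever these entries exist. The matrix $x$ is integral. Its nonzero entries in row $0$ are $x_{0,j-1}=1$ and $x_{0,j+1}=\nu+1$, and we have $x_{1,j}=x_{2,j+1}=x_{2,j+2}=1$.

\begin{lemma}\label{lem:gadget}
Let $\KK=\RR$. Suppose that no increasing sequence through rows $2,\dots,c+1$ of the support of $x$ starts in a column $\ge j+3$. Then the least $\theta$ with $x\in\Gamma_A(\theta)$ is $\nu+\frac12$. Moreover, no integer point of $x+\RR w_j$ lies in $\Gamma_{A^-}(\nu+\frac12)$.
\end{lemma}

\begin{proof}
By \eqref{eq:gadget}, $x\in\Gamma_A(\nu+\frac12)$. In any decomposition the marked pieces have total $\nu+2$. They have $\pi_1\ge j$, because the earlier entries of row $1$ lie in columns $1$ and $j-1$, which are not in $A$. A deep marked piece has $\pi_2\le j+2$, so it begins with one of
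\[
(j-1;j,j+1),\quad(j-1;j,j+2),\quad(j-1;j+1,j+2),\quad(j+1;j,j+2).
\]
Each of these uses at least two of the positions $(0,j-1)$, $(1,j)$, $(2,j+2)$, where $x$ equals $1$. So the deep marked pieces have total at most $\frac32$, and $\theta\ge\nu+\frac12$.

The only nonnegative integer points on the line are $x$ and $x-w_j$. For $A^-$, every deep marked piece in $x$ uses position $(0,j-1)$. The matrix $x-w_j$ vanishes at $(1,j)$, so every deep marked piece in it uses position $(2,j+2)$. In both cases these pieces have total at most $1$, which forces $\theta\ge\nu+1$.
\end{proof}

\begin{example}\label{ex:gadget}
Take $T=(j+3,\dots,j+c+1)$, $D_1=(j+1,T)$, $D_2=(j+2,T)$ and $S_1=T$. Let $y_0=(j+2,\dots,j+c)$ be the bare piece of depth $c-1$. In both cases below the hypothesis of Lemma~\ref{lem:gadget} holds, since row $c+1$ has no entry after column $j+c+1$.
\begin{enumerate}
\item[(a)] Take $S_2=T$, $\nu=1$ and $y=2y_0$. The depths $c-1,c,c+1$ have totals $2,3,2$.
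\item[(b)] For $c\ge2$, take $S_2$ to be $T$ without its last entry, $\nu=0$ and $y=y_0$. The totals are $2,1,2$.
\end{enumerate}
\end{example}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dichotomy}]
We compare $\Lambda_{A^-,B}$ with $\Lambda_{A,B}$ along lines in the direction $w_j$. On such a line $x_R$ and $\lambda_c$ are constant. Let $\theta'\in\KK$ be least with $x_R\in\Gamma'_B(\theta')$; if there is no such $\theta'$, then the line contributes nothing. By Lemma~\ref{lem:glue}, the combinations of tuples on the line are described by Proposition~\ref{prop:line} with $\theta=\lambda_c-\theta'$.

For $\KK=\ZZ$, the two intervals have the same number of points, so $H_{A,B}=H_{A^-,B}$. By induction, reflection and Corollary~\ref{cor:base}, we get $H_{A,B}=H_\MD$. With Proposition~\ref{prop:coherent}, this shows that $\Lambda_{A,B}$ is toric.

Now let $\KK=\RR$, and suppose that $B=\emptyset$. By the reflected form of Lemma~\ref{lem:ineq}, $\theta'$ is a maximum of integer linear forms in $x_R$. Substituting $\theta=\lambda_c-\theta'$ expresses $\gamma$ as a maximum of integer linear forms in $x$ that vanish on $w_j$. Hence $x\mapsto x+\gamma(x)w_j$ is a tropical map, and it takes $P_{A^-,\emptyset}$ onto $P_{A,\emptyset}$. Induction, reflection, Corollary~\ref{cor:base} and Theorem~\ref{thm:CHM} give (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

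For general $B$, the intervals $[\gamma,U]$ and $[0,U-\gamma]$ have equal length, and the second has an integer endpoint. So the second contains at least as many integers as the first. It can contain more only if $\gamma,U\notin\ZZ$, and then at most one more. Thus $E_{A,B}(d)-E_{A^-,B}(d)$ is the number of lattice lines that gain a point.

Let $A$ and $B$ be nonempty. Take $x_L$ from Example~\ref{ex:gadget}(a), take $x_R$ from its reflection for $\max B$, and put $x_{0,0}=1$. All row sums are $7$, and $\lambda_c=3$. By Lemma~\ref{lem:gadget}, $\theta'=\theta=\frac32$ and the line through $x$ gains a point. Hence
\begin{equation}\label{eq:strict}
E_{A,B}(7)>E_{A^-,B}(7).
\end{equation}
Since $E_{\emptyset,B}=E_\MD$, this proves (iv)$\Rightarrow$(i).
\end{proof}

\subsection{Complementary matching fields}

The isomorphism $\Gr(k,n)\cong\Gr(n-k,n)$ does not automatically carry matching fields to matching fields. We show that it does so for our family.

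\begin{proposition}\label{prop:dual}
Each $P_{A,B}$ is unimodularly equivalent to the polytope of a toric matching field for $\Gr(n-k,n)$.
\end{proposition}

\begin{proof}
Put $m=n-k$ and number the rows of the new matching field by $1,\dots,m$. Let $(z;\pi)$ be a tuple of $\Lambda_{\emptyset,\emptyset}$. Its \emph{complementary tuple} lists the remaining columns in increasing order, except that $0$ is moved to the last row if $z\in R$. For $i\in A$, interchange the entries $i,i+1$ whenever they occupy rows $i,i+1$. For $i\in B$, interchange $n-i-1,n-i$ whenever they occupy rows $m-i,m-i+1$. Call the result $\Lambda^*$. The $2\times2$ squares involved have pairwise disjoint rows and columns, because $m=(N-c)+(N'-c')$.

To see that $\Lambda^*$ is coherent, choose $M_{s,a}$ for $a\ge1$ so that $M_{s,a+1}+M_{s+1,a}-M_{s,a}-M_{s+1,a+1}$ equals $-\epsilon$ on these squares and $1$ on all others. For small $\epsilon>0$, an optimal ordering can have inversions only on these squares, and each available interchange lowers the weight. Now add $Ks$ to $M_{s,a}$ for $a\in L$, with $K$ large. Put $M_{1,0}=0$, $M_{m,0}=K(N-c-\frac12)$, and $M_{s,0}=K^2$ for the other rows. Then $0$ goes to the first row if the $m$-set has at most $N-c-1$ elements in $L$, and to the last row otherwise. This is the required rule.

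Next we compare the polytopes, first before any interchanges. Put $a_r=\pi_r$ for $r\ge1$, and put $a_0=z-n$ if $z\in R$ and $a_0=z$ otherwise. Let $\bar a_1,\dots,\bar a_m$ be the complementary tuple, with a final $0$ replaced by $n$. Extend these by $a_{r+k}=a_r+n$ and $\bar a_{s+m}=\bar a_s+n$. The two increasing sequences partition $\ZZ$, and
\[
\max\{r:a_r\le t\}+\max\{s:\bar a_s\le t\}=t .
\]
Indeed, this holds at $t=0$ in each of the cases $z=0$, $z\in L$, $z\in R$, and both sides grow by one with $t$. Writing $[\,\cdot\,]$ for indicators, we obtain
\begin{equation}\label{eq:dual}
[a_r\le t]+[\bar a_s\le t]=1\qquad\text{whenever }r+s=t+1 .
\end{equation}
The indicators are integer linear functions of the tuples, and the matrix entries are differences of indicators. So \eqref{eq:dual} defines a unimodular equivalence $\Phi$ of affine hulls that takes each tuple of $\Lambda_{\emptyset,\emptyset}$ to its complementary tuple.

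Let $i\in A$ and $S=(i+3,\dots,i+k)$. Then
\[
w_i=(i+1;i+2,S)-(i;i+2,S)+(1;i,S)-(1;i+1,S)
\]
is parallel to $P_{\emptyset,\emptyset}$. This vector changes $[a_0\le i]$ by $-1$ and $[a_1\le i]$ by $1$. By \eqref{eq:dual}, the linear part of $\Phi$ sends it to $e_{i,i+1}+e_{i+1,i}-e_{i,i}-e_{i+1,i+1}$, which is the vector of the interchange in $\Lambda^*$. Also by \eqref{eq:dual}, the linear form $f_i=[a_1\le i+1]-[a_0\le i-1]$ satisfies
\[
f_i=\big[(a_0,a_1)=(i,i+1)\big]-\big[(\bar a_i,\bar a_{i+1})=(i,i+1)\big]
\]
on tuples. Define reflected vectors and forms for the elements of $B$. Every one of the forms vanishes on every one of the vectors. Hence $\Psi(x)=x-\sum f_i(x)w_i$, summed over both blocks, is unimodular. By the last display, $\Phi\circ\Psi$ takes the tuples of $\Lambda_{A,B}$ to those of $\Lambda^*$. In particular $H_{\Lambda^*}=H_{A,B}$, so $\Lambda^*$ is toric.
\end{proof}

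\subsection{The number of mutation classes}

\begin{theorem}\label{thm:count}
There is an absolute constant $\varepsilon>0$ such that, if $\min(k,n-k)\ge3$ and $\max(k,n-k)\ge6$, then the polytopes of toric matching fields for $\Gr(k,n)$ fall into at least $\lfloor\frac12\max(k,n-k)\rfloor-1$ mutation classes, and into at least $\binom nk^{\varepsilon/\log n}$ mutation classes.
\end{theorem}

For the second bound, we estimate the number of lines that gain a point in degree $5$. The next lemma restricts such lines.

\begin{lemma}\label{lem:late}
Let $\KK=\RR$ and $\theta\in\frac12+\ZZ$. Let $x'\in\Gamma_A(\theta)$ be an integer point. In the notation of Proposition~\ref{prop:line}, suppose that $\gamma\notin\ZZ$ and $s_j(x')=U-\gamma$. Then row $c+1$ of $x'$ has sum at least $2$. If this sum equals $2$, if $\theta=\frac12$, and if row $1$ has sum at most $5$, then $\sum_{a\le j}x'_{2,a}\le1$.
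\end{lemma}

\begin{proof}
Use the notation of the proof of Proposition~\ref{prop:line}. Put $\delta_i=\delta_i^*$ for $i<j$, $\delta_j=\gamma$ and $x=x'-\sum_i\delta_iw_i$. Then $(x,\delta)$ is feasible and $s_i(x)=U_i(\delta)$ for all $i\in A$. Below, $X_r$ refers to $x$ and $G_r$ to $x^\delta$. The matrices $x$ and $x'$ agree in rows $\ge2$, and their prefix sums agree at columns outside $A$.

Suppose that $\delta_i\notin\ZZ$. Then $U_i(\delta)\notin\ZZ$, whereas the bounds \eqref{eq:simple} on $s_i$ are integers. So some inequality \eqref{eq:wire} with $a=i$, $b<i$ and $b\notin A$ is an equality. Comparing it with \eqref{eq:cut} gives
\begin{equation}\label{eq:tight}
G_1(i)=X_0^\delta(b-1)+X_1(i)-X_1(b)\ \ge\ x_{1,i}>0,
\end{equation}
where the last step holds because $x_{1,i}$ is nonnegative and not an integer. As $G_1(i)\le X_0(i-1)$ and $x'_{0,i+1}\ge\delta_i>0$, we conclude that
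\begin{equation}\label{eq:tops}
X_0(i-1)\ge1\quad\text{and}\quad X_0(i+1)\ge2 .
\end{equation}
In particular this applies to $i=j$.

Since $\gamma\notin\ZZ$, some inequality \eqref{eq:wire} with $b=j+1$ and $\eta=1$ is an equality, say
\[
X_0(N)-\theta=X_0(j-1)+\gamma+\big(X_1(a')-X_1(j+1)\big)+\kappa' .
\]
Thus $X_{c+1}(N)\ge G_{c+1}(N)\ge X_0(N)-\theta\ge\frac32$. This proves the first assertion.

Under the further hypotheses, $X_0(N)-\theta=\frac32$. Hence
\[
X_0(N)=2,\qquad X_0(j-1)=1,\qquad\gamma=\tfrac12,\qquad X_1(a')=X_1(j+1),\qquad\kappa'=0 .
\]
By \eqref{eq:tops}, $\delta_i$ is an integer for all $i<j$. So \eqref{eq:tight} for $i=j$ shows that $G_1(j)\in\frac12+\ZZ$. As $G_1(j)\le1$, we get $G_1(j)=x_{1,j}=\frac12$ and $G_1(j-1)=0$. The equality behind \eqref{eq:tight} then has $\eta=1$ and $\kappa=1$. We draw three conclusions.
\begin{itemize}
\item We have $\frac32\le G_1(a')\le G_1(j)+x_{1,j+1}$. Since $x_{1,j+1}\in\frac12+\ZZ$, this gives $x_{1,j+1}\ge\frac32$.
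\item We have $G_1(N)\ge2$ and $G_1(j+1)\le X_0^\delta(j)=\frac32$. So $X_1(N)\ge X_1(j+1)+1$.
\item By \eqref{eq:cut2} and \eqref{eq:G}, $\frac32\le G_2(j+1)+1\le G_1(j-1)+x_{2,j+1}+1$. So $x_{2,j+1}\ge1$.
\end{itemize}
The first two give $X_1(j)\le5-1-\frac32=\frac52$. By the third, $X_2(j)\le X_2(j+1)-1\le X_1(j)-1\le\frac32$. As $X_2(j)$ is an integer, it is at most $1$.
\end{proof}

\begin{lemma}\label{lem:estimate}
Let $k,n-k\ge7$, and take $c=k-3$, $N=n-6$ and $B=\{2\}$. Put
\[
h=k-6,\qquad u=N-j-4,\qquad W_j=\binom uh^4\binom{N-4}h .
\]
There is an absolute constant $C\ge0$ such that, for every $A$ with $\max A=j$,
\[
n^{-10}\,W_j\ \le\ E_{A,B}(5)-E_{A^-,B}(5)\ \le\ n^{C}\,W_j .
\]
\end{lemma}

\begin{proof}
Here $c'=2$, $N'=5$ and $u\ge h\ge1$. We count the lines that gain a point.

\medskip
\noindent{\bf Lower bound.} Order the $h$-subsets of $\{3,\dots,N-2\}$ entrywise. Choose $\alpha^0\le\alpha^1\le\dots\le\alpha^4$ such that $\alpha^1,\dots,\alpha^4$ lie in the $u$-element set $\{j+3,\dots,N-2\}$. Define $x_L$ by \eqref{eq:gadget} with $\nu=0$ and
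\begin{gather*}
y=(1,2,\alpha^0),\qquad D_1=(j+1,\alpha^1,N-1,N),\qquad D_2=(j+2,\alpha^2,N-1,N),\\
S_1=(\alpha^3,N-1,N),\qquad S_2=(\alpha^4,N-1).
\end{gather*}
The entries of $S_1$ and $S_2$ in row $r$ are at least the entries of $y$, $D_1$ and $D_2$ in row $r+1$. So an increasing sequence in the support that starts in row $2$ at a column $\ge j+3$ stays on $S_1$ and $S_2$, and never reaches row $c+1$. Thus Lemma~\ref{lem:gadget} applies.

Take $x_R$ from the reflection of Example~\ref{ex:gadget}(b), and put $x_{0,0}=1$. All row sums are $5$, $\lambda_c=1$ and $\theta=\theta'=\frac12$. So the line through $x$ gains a point. Sorting the entries of each row $\ge2$ recovers the $\alpha^i$, so different choices give different lines.

By MacMahon's formula \cite[Section~7.21]{Sta}, the number of choices in which $\alpha^0$ also lies in $\{j+3,\dots,N-2\}$ is
\[
\prod_{i=0}^4\binom{u+i}h\Big/\binom{h+i}h\ \ge\ n^{-10}\binom uh^5 .
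\]
The $h$-subsets form a distributive lattice. In it, $\{\alpha^0:\alpha^0\le\alpha^1\}$ is a down-set and $\{\alpha^0:\min\alpha^0\ge j+3\}$ is an up-set. By the FKG inequality \cite{FKG}, such sets are negatively correlated under the uniform measure. Dropping the restriction on $\alpha^0$ therefore multiplies the count by at least $\binom{N-4}h/\binom uh$. This gives the lower bound.

\medskip
\noindent{\bf Upper bound.} Consider a line that gains a point, so that $\gamma,U\notin\ZZ$. Then $\theta$, and hence $\theta'$, is not an integer.

Since $B$ has one element, the proof of Proposition~\ref{prop:line} describes the condition $x_R\in\Gamma'_B(\theta')$ by integer inequalities in which $\theta'$ has coefficient $0$, $1$ or $2$. The coefficient $2$ arises only from the bound $s\le U-\gamma$ for the right block, when the forms chosen for $U$ and for $\gamma$ both involve $\theta'$. As $\theta'$ is minimal and not an integer, such an inequality is tight. So $\theta'\in\frac12+\ZZ$, and $x_R$ satisfies the first hypotheses of the reflected Lemma~\ref{lem:late}. This gives $\sum_{e<c}\lambda_e\ge2$.

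On the left we now have $\gamma,U\in\frac12+\ZZ$, so the point $x'$ of the line with $s_j=U-\gamma$ is integral. Lemma~\ref{lem:late} gives $\sum_{e>c}\lambda_e\ge2$. Also $\lambda_c=\theta+\theta'\ge1$. Since $\sum_e\lambda_e=5$, all three are equalities and $\theta=\frac12$. By Lemma~\ref{lem:late} again, $\sum_{a\le j}x'_{2,a}\le1$.

Rows $\ge2$ of $x'_L$ are therefore a sum of five increasing sequences starting in row $2$, of which at least four lie in $\{j+1,\dots,N\}$. Since $|R|=5$, their lengths are between $h-1$ and $h+4$. So there are at most
\[
\bigg(\sum_{t=h-1}^{h+4}\binom{u+4}t\bigg)^4\ \sum_{t=h-1}^{h+4}\binom Nt\ \le\ n^{O(1)}W_j
\]
choices for these rows. The other entries of $x'$ have bounded sum, so there are $n^{O(1)}$ choices for them.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:count}]
For the first bound, Proposition~\ref{prop:dual} reduces us to the case $n-k\ge k$. Take $c=1$, $N=n-k-2$ and $B=\{2\}$. By \eqref{eq:strict}, the sets $A=\{2,4,\dots,2s\}$ with $0\le s\le\lfloor\frac12(n-k)\rfloor-2$ give distinct values of $E_{A,B}(7)$. Hence they give distinct mutation classes, and all these matching fields are toric by Theorem~\ref{thm:dichotomy}.

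If $\min(k,n-k)\le6$, then $\binom nk^{\varepsilon/\log n}\le e^{6\varepsilon}\le2$ for small $\varepsilon$, and the second bound follows from the first. Otherwise we use Lemma~\ref{lem:estimate}. As $j$ decreases from $N-c-1$ to $2$, the number $\binom uh$ increases from $1$ to $Q:=\binom{n-12}{k-6}$, by a factor of at most $n$ at each step. So we can choose a set $J$ of values of $j$ with
\[
|J|\ge\frac{\log Q}{(C+12)\log n},
\]
such that successive values of $\binom uh$ on $J$ differ by a factor of at least $n^{C+11}$. In particular, $J$ contains no two consecutive integers. For each $j\in J$ we have
\[
\sum_{i\in J,\ i>j}n^CW_i\ \le\ 2n^{-11}W_j\ <\ n^{-10}W_j .
\]
Let $A\ne A'$ be subsets of $J$, and suppose that the least element $j$ of their symmetric difference lies in $A$. Build both sets by adding their elements in increasing order. Lemma~\ref{lem:estimate} and the last display give $E_{A,B}(5)>E_{A',B}(5)$. So there are at least $2^{|J|}$ mutation classes. Finally, $Q\ge n-12\ge n^{1/4}$, so $\binom nk\le n^{12}Q\le Q^{49}$. This gives the second bound.
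\end{proof}

\end{document}
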